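\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Mass-stabilized vortices of arbitrary charge in flat superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that two co-rotating vortices whose cores hold atoms of a second, immiscible condensate can merge into a long-lived doubly-quantized vortex. We prove that enough core mass stabilizes a vortex of any charge $q\ge2$, in every immiscible mixture and with no external potential. Stability holds for the full two-dimensional Gross-Pitaevskii equations, against small perturbations of any symmetry, for all times. For large $q$ the required number of core atoms grows as $q^4$, and we determine the sharp prefactor. A core that is lighter by any fixed fraction, but still much wider than an empty core, has an exponentially growing quadrupole mode. For equal mass densities the critical atom number is 25 times the one predicted by incompressible two-fluid theory.
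\end{abstract}

\maketitle

A vortex carrying $q$ quanta of circulation has a flow energy proportional to $q^2$. In a uniform superfluid it therefore tends to split when $q\ge2$, as observed in atomic condensates \cite{Shin2004}. Numerical studies show that no friction is needed for this, since the excess energy can leave as sound \cite{Takeuchi2018,Giacomelli2020}. The usual remedy is to pin the vortex with an external potential \cite{Simula2002}.

Mixtures offer another route, because a second species can collect in the core and give the vortex a mass \cite{Law2010,Richaud2021}. Richaud, Lamporesi, Capone and Recati \cite{Richaud2023} showed that massive vortices can be driven to collide. In their simulations a co-rotating pair merges into a doubly-quantized vortex that does not split, and they proposed core mass as a way to stabilize higher charges without pinning. Their evidence concerns $q=2$ and finite times, with a harmonic potential acting on the core atoms.

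Later work found mass-driven annihilation without such a potential \cite{Kanjo2024}. As for the merged state, Patrick \emph{et al.}\ \cite{Patrick2023} computed the Bogoliubov spectrum for $q=2$ in a circular trap and found a critical filling, below which a negative-energy mode can couple to sound. Doran and Wilson \cite{Doran2026} simulated filled vortices up to $q=14$. Analytical treatments of wide cores \cite{Hayashi2013,Ruban2021} replace the condensates by two fluids with a sharp interface. In this way Ruban \cite{Ruban2021} obtained a Kelvin-Helmholtz threshold for incompressible flow. We know of no earlier proof that a multiply-quantized filled vortex of an immiscible mixture is stable under the Gross-Pitaevskii equations (GPEs), even linearly.

Here we prove nonlinear stability for every charge and every immiscible mixture. We also determine the critical core mass to leading order in $q$, and find that it exceeds the Kelvin-Helmholtz value.

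Consider two condensates in the plane, with atomic masses $m_a,m_b$ and couplings $g_{ij}>0$. Species $a$ carries the vortex and has density $n_a$ at infinity. Define
\begin{equation}
\gamma=\frac{g_{ab}}{\sqrt{g_{aa}g_{bb}}},\qquad
\nu=\sqrt{\frac{g_{aa}}{g_{bb}}},\qquad
\kappa=\nu\,\frac{m_a}{m_b},\qquad n_b=\nu n_a .
\end{equation}
The mixture is immiscible when $\gamma>1$. We measure lengths in units of $\xi_a=\hbar/\sqrt{2m_ag_{aa}n_a}$ and times in units of $\hbar/(g_{aa}n_a)$. With $\psi_a=\sqrt{n_a}\,e^{-it}A$ and $\psi_b=\sqrt{n_b}\,e^{-i\mu t/\nu}B$, the GPEs read
\begin{equation}\label{GPE}
\begin{aligned}
i\partial_tA&=-\nabla^2A+(|A|^2+\gamma|B|^2-1)A,\\
i\nu\,\partial_tB&=-\kappa\nabla^2B+(|B|^2+\gamma|A|^2-\mu)B .
\end{aligned}
\end{equation}
A straight interface between the two species has the tension \cite{VanSchaeybroeck2008,Alama2015}
\begin{equation}\label{sigma}
\sigma=\inf\int_{-\infty}^{\infty}\left[U'^2+\kappa V'^2+W(U,V)\right]dx,\qquad
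W(U,V)=\tfrac12(U^2+V^2-1)^2+(\gamma-1)U^2V^2,
\end{equation}
where $(U,V)$ runs from $(0,1)$ to $(1,0)$.

We specify the number of core atoms through a radius $R$, by $N_b=\pi R^2n_b\xi_a^2$. A \emph{filled vortex} of charge $q$ and radius $R$ is a stationary state $A=\Psi:=f(r)e^{iq\theta}$, $B=g(r)$, with $f\ge0$ increasing to $1$ and $g$ decreasing to $0$, whose profiles minimize
\begin{equation}\label{E}
E=\int_0^\infty\left[f'^2+\kappa g'^2+W(f,g)+\frac{q^2}{r^2}\left(f^2-\bm 1_{r>R}\right)\right]r\,dr
\quad\text{subject to}\quad\int_0^\infty g^2\,r\,dr=\frac{R^2}{2}.
\end{equation}
The constraint fixes $\mu$. This minimization is over radial profiles only, so it says nothing about splitting.

To compare a general state with the vortex we use
\begin{equation}\label{dist}
d(A,B)^2=\|A-\Psi\|^2_{H^1(r<2)}+\|\nabla(A/\Psi)\|^2_{L^2(r>1)}+\big\||A|^2-f^2\big\|^2_{L^2}+\|B-g\|^2_{H^1},
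\end{equation}
which is modeled on the distance used in Ref.~\cite{GPS2022} for the empty vortex of unit charge. Let $d_*$ be the infimum of $d$ over common translations of $(A,B)$ and constant phase rotations of each component.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $\gamma>1$, $\kappa,\nu>0$ and $0<\delta<1$, and set}
\begin{equation}\label{Rc}
R_c=\frac{2q^2}{3\sigma}.
\end{equation}
\emph{There is a constant $K=K(\gamma,\kappa,\nu,\delta)$ such that a filled vortex exists for every integer $q\ge2$ and every $R\ge Kq$. Each such vortex has the following properties.}

\emph{(i) If $R\ge(1+\delta)R_c$, it is nonlinearly stable. There are $d_0,C>0$, depending on the vortex, such that every solution of Eq.~\eqref{GPE} with initial data in $(\Psi,g)+H^1(\mathbb R^2;\mathbb C^2)$ and $d_*(0)\le d_0$ satisfies}
\[
d_*(t)\le C\,d_*(0)\qquad\text{for all }t\in\mathbb R .
\]

\emph{(ii) If $R\le(1-\delta)R_c$, it is dynamically unstable. The linearization of Eq.~\eqref{GPE} has a finite-energy mode of azimuthal number $2$ that grows exponentially in time.}
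\medskip

Part (i) applies to every charge, including $q=2$, once $N_b$ is large enough. Since $R_c\gg Kq$ for large $q$, the two parts together locate the transition at
\begin{equation}\label{Nc}
N_b^{\rm crit}=[1+o(1)]\,\frac{4\pi}{9\sigma^2}\,n_b\xi_a^2\,q^4
=[1+o(1)]\,\pi n_b\left(\frac{\hbar^2n_aq^2}{3m_a\Sigma}\right)^2,\qquad q\to\infty,
\end{equation}
where $\Sigma=g_{aa}n_a^2\xi_a\sigma$ is the tension in physical units.

The value of $R_c$ has a simple heuristic meaning. Deforming a sharp circular interface by $\lambda\cos m\theta$ at fixed area lengthens it but lowers the flow energy. The net change is
\begin{equation}\label{heur}
\pi\lambda^2(m-1)\left[\frac{(m+1)\sigma}{2R}-\frac{q^2}{R^2}\right],
\end{equation}
which is positive for all $m\ge2$ exactly when $R>R_c$. This balance is known from classical hollow vortices with surface tension \cite{Wegmann2000,Niebel2025}. The proof, given in the Supplemental Material, assumes no sharp interface. It bounds the exact second variation of the energy uniformly in $q$ and $m$, and extends the bound to the nonlinear energy. For part (ii), it shows that a mode of nonpositive energy cannot have a real frequency.

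Compressibility changes the threshold. The control parameter of Ref.~\cite{Ruban2021} is $\Xi=R/(3R_c)$ in our notation. In the incompressible model a quadrupole frequency passes through zero at $\Xi=1/3$ but stays real, and for equal mass densities instability starts only below $\Xi=1/15$. By part (ii), the unbounded condensate is already unstable below $\Xi=1/3$, however small the flow speed at the interface. The critical radius is thus five times larger, and the critical atom number 25 times larger.

The theorem also constrains collisions without external potentials. Since part (i) holds in both time directions, a solution that starts as separate vortices can never bring $d_*$ arbitrarily close to zero. A merger into a stable filled vortex must therefore leave sound or other excitations behind. This agrees with the inelastic merger reported in Ref.~\cite{Richaud2023}.

For practical estimates, restricting Eq.~\eqref{sigma} to $U^2+V^2=1$ gives $\sigma\le\sqrt{\gamma-1}\int_0^1\sqrt{1+(\kappa-1)t}\,dt$. The $^{87}$Rb-$^{41}$K parameters of Ref.~\cite{Doran2026} correspond to $\gamma\approx2.03$, $\kappa\approx2.02$ and $R\approx25.8$. Then $\sigma\lesssim1.24$, so $R<R_c$ for $q\ge7$. The lowest charge seen to break up in that work is $q=7$, and it does so by elongating. The comparison is only indicative: those runs use a finite trap and a moderate $R/q$, and several higher charges survive for their duration.

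In conclusion, core mass alone holds together any number of circulation quanta for all times, and Eq.~\eqref{Nc} gives the cost in atoms. The constant $K$ comes from a compactness argument and is not explicit. For $q=2$ we therefore obtain stability above a finite filling, but not the value of that filling. Narrow cores with $R<Kq$, finite traps and the course of the collision itself lie outside the theorem.

\clearpage
\begin{center}
\textbf{\large Supplemental Material: Mass-stabilized vortices of arbitrary charge in flat superfluids}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{The filled vortex}

Put $\eps=q/R$. If the theorem failed for every $K$, there would be a sequence of counterexamples with $\eps\to0$, and hence $R\to\infty$. It suffices to prove the conclusions far enough along a subsequence of any sequence with $\eps\to0$. The symbol $o(1)$ refers to this limit. Unless stated otherwise, the constants $c,C>0$ and the $o(1)$ terms are uniform in the perturbation and its azimuthal number, and $c,C$ are uniform along the subsequence.

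We write $\av{F}=\int_0^\infty F\,r\,dr$ and $\Delta_r=\partial_r^2+r^{-1}\partial_r$. Norms of radial profiles use the measure $r\,dr$, and $\|\cdot\|$ is the $L^2$ norm. The profile equations are
\begin{equation}\label{prof}
\Delta_rf=\Big(\frac{q^2}{r^2}+P_a\Big)f,\qquad \kappa\Delta_rg=P_bg,\qquad
P_a=f^2+\gamma g^2-1,\quad P_b=g^2+\gamma f^2-\mu .
\end{equation}
Their linearization is
\[
\mathcal S\binom uw=\binom{-\Delta_ru+q^2u/r^2}{-\kappa\Delta_rw}+\mathsf M\binom uw,\qquad
\mathsf M=\begin{pmatrix}P_a+2f^2&2\gamma fg\\2\gamma fg&P_b+2g^2\end{pmatrix},
\]
with quadratic form $S(u,w)$. Differentiating Eq.~\eqref{prof} gives
\begin{equation}\label{diff}
\mathcal S\binom{f'}{g'}=\binom{2q^2f/r^3-f'/r^2}{-\kappa g'/r^2}.
\end{equation}

We use Kato's inequality in the following form. Suppose a vector function satisfies $-\mathsf D\Delta_r\bm y+\mathsf V\bm y=\bm F$, where $\mathsf D$ is a constant positive diagonal matrix and $\mathsf V\ge c$ is symmetric. Then $Y=(\bm y\cdot\mathsf D\bm y)^{1/2}$ obeys
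\begin{equation}\label{kato}
(-\Delta_r+4k^2)Y\le C|\bm F|
\end{equation}
for every small enough constant $k>0$.

\medskip
\noindent\textbf{Lemma 1.} \emph{For small $\eps$ a filled vortex exists. For any choice of these vortices, $f'>0>g'$ on $(0,\infty)$ and $\mu\to1$. The radius $r_0$ defined by $f(r_0)=1/2$ satisfies $r_0/R\to1$. Along a subsequence, $(f,g)(r_0+\cdot)$ converges in $C^2_{\rm loc}$ to a minimizer $(U,V)$ of Eq.~\eqref{sigma}, with $U'>0>V'$ and $\int(U'^2+\kappa V'^2)\,dx=\sigma/2$. There is a fixed $L$ such that $\mathsf M\ge c$ for $|r-r_0|\ge L$, $P_a\ge c$ for $r\le r_0-L$, and $P_b\ge c$ for $r\ge r_0+L$. Moreover,}
\begin{gather}
f'/f\ge q/r\ \text{ on }(0,r_0-L],\qquad f'/f\ge c\ \text{ on }(0,r_0],\label{log}\\
|f'|+|g'|+|f''|+|g''|\le C\big(e^{-c|r-r_0|}+\eps^2/R\big)\ \text{ on }[R/2,2R].\label{tail}
\end{gather}

\noindent\emph{Proof.} Write $E=D+T$ with $D=\av{f'^2+\kappa g'^2+W}$, and let $M=\av{g^2}$. We first minimize $E-(\gamma-1)M$ over radial $1-f,\,g\in H^1(\mathbb R^2)$ under the relaxed constraint $M\le R^2/2$. Replacing $(f,g)$ by $(\min(|f|,1),|g|)$ does not raise this functional. Since
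\[
W-(\gamma-1)g^2=\tfrac12(1-f^2)^2+\tfrac12g^4-\gamma(1-f^2)g^2,
\]
symmetric decreasing rearrangement of $1-f$ and $g$ does not raise it either, by the P\'olya-Szeg\H{o} and Hardy-Littlewood inequalities \cite{LiebLoss}. The weight $\varpi=\min(1,R^2/r^2)$ has $\av{\varpi^2}=R^2$, and the constraint gives
\begin{equation}\label{Tlow}
T\ge\eps^2\av{\varpi(f^2-\bm 1_{r>R})}\ge\eps^2\av{\varpi(f^2+g^2-1)}\ge-\eps^2R\sqrt{2D}\ge-\tfrac12D-\eps^4R^2 .
\end{equation}
Along a minimizing sequence $D$ is therefore bounded, and so are $g$ and $1-f$ in $H^1$. The negative terms of the functional are weakly continuous, because radial $H^1$ embeds compactly in $L^4$ and $r^{-2}\in L^2(r>R)$. Hence a monotone minimizer exists. It solves Eq.~\eqref{prof}, with $\mu=\gamma$ if $M<R^2/2$.

A fixed transition layer placed at $r=R+O(1)$ has $M=R^2/2$ and $E\le CR$. Comparison with it and Eq.~\eqref{Tlow} yield
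\[
\tfrac12D+(\gamma-1)(R^2/2-M)\le CR+\eps^4R^2=o(R^2).
\]
Multiplying the equation for $g$ by $g$, and using $g^2\le2g+2|f^2+g^2-1|$, we find
\[
(\mu-1)M=\av{\kappa g'^2+(f^2+g^2-1)g^2+(\gamma-1)f^2g^2}=O\big(D+\sqrt{DM}\big).
\]
Thus $\mu\to1\ne\gamma$ and the constraint is saturated. The relaxed problem and problem \eqref{E} then have the same minimizers.

The fields $\Psi$ and $g$ are smooth, and the maximum principle gives $0<f<1$ and $0<g^2\le\mu$ for $r>0$. Applied to each row of Eq.~\eqref{diff}, it gives $f'>0>g'$. For each fixed vortex, comparison at large $r$ shows that $g,g'$ decay exponentially, $1-f=O(r^{-2})$ and $f'=O(r^{-3})$.

For $r<r_0$ we have $W\ge c(1-g^2)^2$, and for $r>r_0$ we have $W\ge cg^2$. The constraint then gives $|R^2-r_0^2|\le C(r_0\sqrt D+D)$, so $r_0/R\to1$. The coefficients in Eq.~\eqref{prof} are bounded for $r\ge R/5$. The shifted profiles therefore converge, along a subsequence, to a bounded monotone solution $(U,V)$ of the Euler-Lagrange equations of Eq.~\eqref{sigma}, with $U(0)=1/2$.

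This limit is minimal under compactly supported changes. Indeed, such a change alters $M$ by $O(R)$, which is repaired by multiplying the second profile by $1+O(1/R)$. The repair alters $E-(\mu-1)M$ by only $O(1)=o(r_0)$, because $(f,g)$ is a critical point of that functional. Comparing $(U,V)$ with profiles equal to $(1,0)$ on long intervals shows that it has finite energy, so it joins $(0,1)$ to $(1,0)$. Comparing it with nearly optimal transitions shows that its energy is $\sigma$. The first integral $U'^2+\kappa V'^2=W$ gives the stated equipartition, and the strong maximum principle gives $U'>0>V'$.

At the two wells, with $\mu=1$, the matrix $\mathsf M$ is diagonal with entries $2$ and $\gamma-1$. Monotonicity now gives the lower bounds on $\mathsf M$, $P_a$ and $P_b$. The first bound in Eq.~\eqref{log} follows from $[r^{2q+1}(f/r^q)']'=r^{q+1}P_af\ge0$. On the same interval, $h=f'/f$ satisfies $h'\ge P_a-h/r-h^2\ge c-2h^2$ and $h(0^+)=\infty$, so it is bounded away from zero. Convergence to $U'/U$ covers $[r_0-L,r_0]$.

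Finally, apply Eq.~\eqref{kato} to Eq.~\eqref{diff} on $\{r\ge R/4,\ |r-r_0|\ge L\}$, with source $2q^2f/r^3$. The barrier $C(e^{-k|r-r_0|}+e^{-k(r-R/4)}+\eps^2/R)$ bounds $f'$ and $g'$. Interior estimates for Eq.~\eqref{diff} then bound $f''$ and $g''$, which proves Eq.~\eqref{tail}. \hfill$\square$

\section*{Second variation of the energy}

Write $A=\Psi+\phi_a$, $B=g+\phi_b$, $\eta_a=|A|^2-f^2$ and $\eta_b=|B|^2-g^2$. The energy density of Eq.~\eqref{GPE} is $e=|\nabla A|^2+\kappa|\nabla B|^2+W(|A|,|B|)-(\mu-1)|B|^2$. By Eq.~\eqref{prof}, the energy relative to the vortex is exactly
\begin{equation}\label{F}
F=\mathcal K(\phi_a)+\int\left[\kappa|\nabla\phi_b|^2+P_b|\phi_b|^2+\tfrac12\eta_a^2+\tfrac12\eta_b^2+\gamma\eta_a\eta_b\right]d^2r,
\end{equation}
where $\mathcal K=\int(|\nabla\phi_a|^2+P_a|\phi_a|^2)\,d^2r$ for $\phi_a\in H^1$. With $Z=1+\phi_a/\Psi$, integration by parts gives, for any $\ell>0$,
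\begin{equation}\label{K}
\begin{gathered}
\mathcal K=\int_{r<\ell}\big(|\nabla\phi_a|^2+P_a|\phi_a|^2\big)d^2r-\frac{\ell f'(\ell)}{f(\ell)}\oint_{r=\ell}|\phi_a|^2d\theta+\int_{r>\ell}f^2|\nabla Z|^2d^2r+J_\ell,\\
J_\ell=2q\int_\ell^\infty\frac{f^2\,dr}{r}\oint{\rm Im}(\bar Z\partial_\theta Z)\,d\theta .
\end{gathered}
\end{equation}
Wirtinger's inequality gives $|J_\ell|\le2q\|\nabla Z\|^2_{L^2(r>\ell)}$. Hence Eq.~\eqref{K} defines $F$ whenever $d<\infty$, and $|F|\le Cd^2$ for $d\le1$, with $C$ depending on the vortex.

Replace $\eta_a$ by $2{\rm Re}(\bar\Psi\phi_a)$ and $\eta_b$ by $2g\,{\rm Re}\,\phi_b$. Then $d$ becomes the norm of a Hilbert space $X$, the space of finite-energy perturbations, and $F$ becomes a bounded quadratic form $Q$ on $X$. Both split into azimuthal sectors. For $m\ge1$ the sector consists of the space $X_m$ of perturbations
\[
\phi_a=e^{iq\theta}\big[u(r)\cos m\theta-iv(r)\sin m\theta\big],\qquad \phi_b=w(r)\cos m\theta-iz(r)\sin m\theta,
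\]
and a rotated copy of it. Profiles compactly supported in $(0,\infty)$ are dense in $X_m$. We compute with these, and the resulting lower bounds extend to $X_m$ by continuity or Fatou's lemma. With $\chi=v/f$ and $\tau=z/g$ one finds $Q=\pi Q_m$, where
\begin{equation}\label{Qm}
Q_m=S(u,w)+\av{\frac{m^2}{r^2}(u^2+\kappa w^2)+f^2\Big(\chi'^2+\frac{m^2\chi^2}{r^2}\Big)-\frac{4qm}{r^2}uv+\kappa g^2\Big(\tau'^2+\frac{m^2\tau^2}{r^2}\Big)}.
\end{equation}
For $m=0$ we take $\phi_a=e^{iq\theta}(u+iv)$ and $\phi_b=w+iz$, and then $Q=2\pi Q_0$.

\emph{The sectors $m=1$ and $m\ge2q$.} These can be treated by the substitution used for empty vortices \cite{Mironescu1995,delPino2004}. Put $u=f'\alpha$ and $w=g'\beta$. Equation \eqref{diff} and integration by parts give
\begin{align}
Q_1=\Big\langle &f'^2\alpha'^2+\kappa g'^2\beta'^2+2\gamma fgf'|g'|(\alpha-\beta)^2+f^2\Big(\chi'+\frac\chi r\Big)^2\nonumber\\
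&+\frac{2ff'}{r}\Big(\chi-\frac{q\alpha}{r}\Big)^2+\kappa g^2\Big(\tau'^2+\frac{\tau^2}{r^2}\Big)\Big\rangle .\label{Q1}
\end{align}
Thus $Q_1\ge0$, with equality only for multiples of the translation mode $(u,v,w,z)=(f',qf/r,g',0)$. Also,
\begin{equation}\label{high}
Q_m=Q_1+(m-1)\av{\frac{(m+1)(u^2+v^2+\kappa w^2+\kappa z^2)-4quv}{r^2}},
\end{equation}
which is positive definite for $m\ge2q$.

\emph{Displacement of the interface.} Let $\zeta(r)=\zeta_0(r/R)$, where $0\le\zeta_0\le1$ is smooth, supported in $(1/2,2)$, and equal to $1$ near $1$. Set $\bm p=\zeta\,(f',g')$. Lemma 1 and Eq.~\eqref{diff} give
\begin{equation}\label{p}
\begin{gathered}
\av{\frac{\zeta^2(f'^2+\kappa g'^2)}{r^2}}=\frac{\sigma+o(1)}{2R},\qquad \|\mathcal S\bm p\|\le C(\eps^2+R^{-3/2}),\\
S(\bm p)=\av{\frac{2q^2\zeta^2ff'}{r^3}+\Big(\zeta'^2-\frac{\zeta^2}{r^2}\Big)(f'^2+\kappa g'^2)}=[1+o(1)]\eps^2-\frac{\sigma+o(1)}{2R}.
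\end{gathered}
\end{equation}
We decompose
\[
(u,w)=\lambda\bm p+\bm y,\qquad\lambda=u(r_0)/f'(r_0),
\]
so that $y_1(r_0)=0$. Every such $\bm y$ satisfies
\begin{equation}\label{gap}
S(\bm y)-q^2\av{y_1^2/r^2}\ge c\|\bm y\|^2_{H^1}.
\end{equation}
To see this, note that by Lemma 1 the left side is at least $c\|\bm y\|_{H^1}^2-C\int_{|r-r_0|<L}|\bm y|^2r\,dr$. If Eq.~\eqref{gap} failed, we could normalize $\|\bm y\|_{H^1}^2=R$, shift by $r_0$, and extract a nonzero weak limit $(U'\alpha,V'\beta)\in H^1(\mathbb R)$ with $\alpha(0)=0$. The second variation of Eq.~\eqref{sigma} would be nonpositive on this limit. By the substitution used in Eq.~\eqref{Q1}, however, it is at least
\[
\int\left[U'^2\alpha'^2+\kappa V'^2\beta'^2+2\gamma UVU'|V'|(\alpha-\beta)^2\right]dx .
\]
This forces $\alpha=\beta=0$, a contradiction.

\emph{The sector $m=0$.} Impose the linearized number constraint $\av{gw}=0$. Since $\av{\zeta gg'}=-[1+o(1)]R/2$ and $\|g\|=R/\sqrt2$, it implies $|\lambda|\le2\|\bm y\|$. Equations \eqref{p} and \eqref{gap} then give $S(u,w)\ge[c-o(1)]\|\bm y\|_{H^1}^2$. Hence $Q_0\ge0$ under the constraint, and it vanishes only on the phase modes $u=w=0$, $v\propto f$, $z\propto g$.

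\emph{The sectors $2\le m<2q$.} These sectors decide whether the vortex splits. In them $m/R<2\eps$. Define
\[
\chi_0=\chi(r_0),\qquad I=\int_{R/2}^\infty f^2\Big(\chi'^2+\frac{m^2\chi^2}{r^2}\Big)r\,dr,\qquad
\cN=\|\bm y\|^2_{H^1}+\lambda^2\Big(m\eps^2+\frac{m^2}{R}\Big)+I .
\]

\noindent\textbf{Lemma 2.} \emph{Uniformly for $2\le m<2q$, one has $m\chi_0^2\le[1+o(1)]I$ and}
\begin{equation}\label{main}
Q_m\ge c\|\bm y\|_{H^1}^2+\lambda^2\Big[\eps^2+\frac{(m^2-1)\sigma}{2R}\Big]+I-2m\eps\lambda\chi_0+\kappa m\sup z^2-o(1)\,\cN .
\end{equation}

\noindent\emph{Proof.} We use $r\chi'^2+m^2\chi^2/r\ge m|(\chi^2)'|$, and the same inequality for $\tau$. As $g$ decreases, the last term of Eq.~\eqref{Qm} is at least $\kappa m\sup z^2$. As $f$ increases,
\begin{equation}\label{chi1}
m f(r)^2\chi(r)^2\le I\qquad(r\ge R/2).
\end{equation}
For each fixed $L'$, the Cauchy-Schwarz inequality and Eq.~\eqref{log} give
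\begin{equation}\label{chi2}
f(r)|\chi(r)-\chi_0|\le C_{L'}\sqrt{I/R}=o(1)\sqrt{I/m}\qquad(R/2\le r\le r_0+L').
\end{equation}
Now $f(R/2)\to0$, and $f(r_0+L')\to U(L')$, which is arbitrarily close to $1$ for large $L'$. Using Eq.~\eqref{chi2} up to $r_0+L'$ and Eq.~\eqref{chi1} from there on, we obtain
\begin{equation}\label{chi3}
m\chi_0^2\le[1+o(1)]I,\qquad m\,v(R/2)^2=o(1)I,\qquad \int\zeta\,(f^2)'\chi\,\frac Rr\,dr=\chi_0+o(1)\sqrt{I/m}.
\end{equation}

Consider first $r<R/2$, where $u=y_1$. Integration by parts and $f'/f\ge q/r$ give
\[
\int_0^{R/2}f^2\Big(\chi'^2+\frac{m^2\chi^2}{r^2}\Big)r\,dr\ge-m\int_0^{R/2}f^2(\chi^2)'dr\ge2qm\int_0^{R/2}\frac{v^2}{r}dr-m\,v(R/2)^2 .
\]
Add the terms $m^2u^2/r^2$ and $-4qmuv/r^2$ of Eq.~\eqref{Qm}, and the term $q^2u^2/r^2$ left over in Eq.~\eqref{gap}. Because
\[
(m^2+q^2)u^2-4qmuv+2qmv^2=(m-q)^2u^2+2qm(u-v)^2,
\]
these terms together contribute at least $-m\,v(R/2)^2=-o(1)I$.

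On $r>R/2$, Eq.~\eqref{p} gives
\[
m^2\int_{R/2}^\infty\frac{u^2+\kappa w^2}{r}dr\ge m^2\lambda^2\,\frac{\sigma+o(1)}{2R}-C\,\frac mR\,\frac{m|\lambda|}{\sqrt R}\|\bm y\|\ge\frac{m^2\sigma\lambda^2}{2R}-o(1)\cN,
\]
while Eq.~\eqref{chi3} gives
\[
4qm\int_{R/2}^\infty\frac{uv}{r}dr=2m\eps\lambda\Big[\chi_0+o(1)\sqrt{I/m}\Big]+O\big(\eps\|\bm y\|\sqrt I\big)=2m\eps\lambda\chi_0+o(1)\cN .
\]
Finally, $S(u,w)=\lambda^2S(\bm p)+2\lambda\av{\bm y\cdot\mathcal S\bm p}+S(\bm y)$, and the middle term is $o(1)\cN$ by Eq.~\eqref{p}. Adding these estimates and using Eq.~\eqref{gap} proves Eq.~\eqref{main}. \hfill$\square$

\medskip
If $\cN=0$ and $z=0$, only $v$ can be nonzero, and it is supported in $r\le R/2$, where $P_a\ge c$. Hence $Q_m>0$ on every nonzero perturbation of this kind.

\section*{Stability of heavy vortices}

Assume $R\ge(1+\delta)R_c$, which means $\eps^2\le3\sigma/[2R(1+\delta)]$. In Eq.~\eqref{main} use
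\[
2m\eps\lambda\chi_0\le\frac{m\chi_0^2}{1+\delta/4}+(1+\delta/4)m\eps^2\lambda^2 .
\]
A fixed positive fraction of $I$ remains. Since $m\le2(m-1)$, the coefficient of $\lambda^2$ is at least
\[
\frac{(m-1)\sigma}{2R}\Big[m+1-3\,\frac{1+\delta/2}{1+\delta}\Big]\ge c\Big(m\eps^2+\frac{m^2}{R}\Big).
\]
Thus $Q_m$ is positive definite for $2\le m<2q$. Combining all sectors, we have proved the following property.

\smallskip
\noindent(P) \emph{On the subspace of $X$ where $\int g\,{\rm Re}\,\phi_b\,d^2r=0$, one has $Q\ge0$. Equality holds only on the span of the two translation modes and the two phase modes.}
\smallskip

For the rest of this section the vortex is fixed, and constants may depend on it. The passage from (P) to the nonlinear energy follows the strategy of Ref.~\cite{GPS2022}. It needs care because a small $d$ does not make the phase of $Z$ small at large distances.

\emph{The far field.} For small $d$ and all $\ell\ge2$,
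\begin{equation}\label{far}
|J_\ell|\le Cd^2/\ell .
\end{equation}
To prove this, let $\tilde Z=Z/\max(|Z|,1/2)$. Pointwise,
\[
\big|{\rm Im}(\bar Z\nabla Z)-{\rm Im}(\bar{\tilde Z}\nabla\tilde Z)\big|\le2\big|1-|Z|^2\big|\,|\nabla Z| .
\]
Since $|Z|^2-1=\eta_a/f^2$, replacing $Z$ by $\tilde Z$ changes $J_\ell$ by at most $Cd^2/\ell$. Put $j(r)=\oint{\rm Im}(\bar{\tilde Z}\partial_\theta\tilde Z)\,d\theta$. By Stokes' theorem, $j$ varies by at most $Cd^2$ on $r>1$. It vanishes on some circle with $1<r<2$, because on some such circle $Z$ is uniformly close to $1$. Hence $|j|\le Cd^2<2\pi$.

On a circle where $|Z|\ge1/2$ everywhere, $j$ is a multiple of $2\pi$ and so vanishes. On any other circle with $r>1$, one has $\oint[|\nabla Z|^2+(1-|Z|^2)^2]\,r\,d\theta\ge c$. The radii of the latter circles form a set of measure at most $Cd^2$, so they contribute at most $Cd^4/\ell$. This proves Eq.~\eqref{far}.

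\emph{Coercivity.} Choose four real linear functionals of $(\phi_a,\phi_b)$, given by smooth compactly supported test functions, that are dual to the four symmetry modes. We claim that there is $C_1$ such that
\begin{equation}\label{coer}
G:=F+C_1\Big(\int\eta_b\,d^2r\Big)^2\ge d^2/C_1
\end{equation}
whenever the four functionals vanish and $d\le1/C_1$.

Otherwise there is a sequence of such states with $d_n\to0$ and $F_n+n(\int\eta_{b,n})^2<d_n^2/n$. Along a subsequence, $\phi_n/d_n$ converges weakly in $H^1_{\rm loc}$ to some $\phi$, and $\eta_{a,n}/d_n\rightharpoonup2{\rm Re}(\bar\Psi\phi_a)$ in $L^2$. Thus $\phi\in X$. Because $g$ decays, $\eta_{b,n}/d_n\to2g\,{\rm Re}\,\phi_b$ strongly in $L^1\cap L^2$. Since $F_n\ge-Cd_n^2$, it follows that $\int g\,{\rm Re}\,\phi_b=0$.

For fixed $\ell\ge2$, split $F$ into $J_\ell$, the nonnegative part
\[
F^+=\int_{r<\ell}|\nabla\phi_a|^2+\int_{r>\ell}f^2|\nabla Z|^2+\int\left[\kappa|\nabla\phi_b|^2+(\gamma-\mu)|\phi_b|^2+\tfrac12\eta_a^2\right],
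\]
and a remainder. The remainder divided by $d_n^2$ converges to the corresponding part of $Q(\phi)$. This follows from local compactness, the strong convergence above, and $P_b\to\gamma-\mu$ at infinity. Lower semicontinuity and Eq.~\eqref{far} give $Q(\phi)-J_\ell(\phi)\le C/\ell$. Letting $\ell\to\infty$ yields $Q(\phi)\le0$, so $\phi=0$ by (P) and the four conditions.

The remainder is therefore $o(d_n^2)$, and $\phi_n/d_n\to0$ in $L^2_{\rm loc}$. The latter implies $\liminf F_n^+/d_n^2\ge c$, with $c$ independent of $\ell$. We obtain $0\ge c-C/\ell$, which is false for large $\ell$. This proves Eq.~\eqref{coer}.

\emph{Conservation and symmetry.} The equations for $(\phi_a,\phi_b)$ form a Hamiltonian Schr\"odinger system with smooth bounded coefficients and at most cubic nonlinearity. The standard subcritical theory \cite{Cazenave} gives unique local solutions, continuous in $H^1$, that conserve $F$ and $\int|B|^2$. They are global, as for one component \cite{BethuelSmets2007}. Indeed, $\eta_a\eta_b\ge-|B|^2-g^2|\eta_a|$, so the conservation laws give
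\[
\|\nabla\phi\|^2+\|\eta_a\|^2+\|\eta_b\|^2\le C(1+\|\phi_a\|^2),
\]
and $|\partial_t\|\phi_a\|^2|\le2\|\eta_a+\gamma\eta_b\|\,\|\phi_a\|$ excludes blow-up.

Let $s$ denote a translation by $\bm x_0$ combined with two phase rotations. At large $r$, the ratio $\Psi(\cdot+\bm x_0)/\Psi$ is bounded and has gradient $O(|\bm x_0|/r^2)$. Together with $|Z|^2\le1+|\eta_a|/f^2$, this shows that $s$ preserves finiteness of $d$, and that
\begin{equation}\label{sym}
d\big(s(A,B)\big)\le C\,[d(A,B)+|s|]\qquad\text{for small }d\text{ and }|s| .
\end{equation}
Moreover, $G(s(A,B))=G(A,B)$ for $\phi\in H^1$. For smooth compactly supported $\phi$, Eq.~\eqref{K} gives $F(s(A,B))=\lim_{\ell\to\infty}\int_{r<\ell}[e(s(A,B))-e(\Psi,g)]$, since the boundary terms are $O(\ell^{-2})$. This limit does not depend on $s$, because $e=O(r^{-2})$. The general case follows by density.

\emph{Proof of part (i).} Suppose $d_*$ is small, and choose a symmetry that nearly attains it. By the implicit function theorem, a further symmetry of size $O(d)$ makes the four functionals vanish. By Eq.~\eqref{sym}, $d$ stays small. Equation \eqref{coer}, the bound $|G|\le Cd^2$ and the invariance of $G$ then give
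\[
d_*^2/C\le G\le Cd_*^2\qquad\text{whenever }d_*\le d_1,
\]
for some $d_1>0$. Where $d$ is bounded, adding an $H^1$ function of small norm changes $d$ by at most a constant times that norm. Hence $d_*(t)$ is continuous. Since $G$ is conserved, a solution with small enough $d_*(0)$ never reaches $d_1$, and it obeys $d_*(t)\le Cd_*(0)$. \hfill$\square$

\section*{Instability of light vortices}

Assume $R\le(1-\delta)R_c$, which means $3\sigma/(2R)\le(1-\delta)\eps^2$. Constants are again uniform along the sequence. We seek a mode in which the real and imaginary parts of $e^{-iq\theta}\phi_a$ and of $\phi_b$ are ${\rm Re}[(u,iv,w,iz)e^{i(2\theta-\omega t)}]$. The linearized GPEs become
\begin{equation}\label{BdG}
\begin{aligned}
(L_a+2f^2)u+2\gamma fgw&=\Omega v,&\qquad L_av&=\Omega u,\\
(L_b+2g^2)w+2\gamma fgu&=-\nu\omega z,& L_bz&=-\nu\omega w,
\end{aligned}
\end{equation}
with $\Omega=4q/r^2-\omega$, $L_a=-\Delta_r+(q^2+4)/r^2+P_a$ and $L_b=\kappa(-\Delta_r+4/r^2)+P_b$. For $\Phi=(u,v,w,z)$ in the complexification of $X_2$, the weak form of this system is $Q_2(\Phi,\cdot)=\omega\mathcal J(\Phi,\cdot)$. Here $\mathcal J$ is the Hermitian form with $\mathcal J(\Phi,\Phi)=-2{\rm Re}\av{u\bar v+\nu w\bar z}$.

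\emph{A direction of negative energy.} Take $(u,w)=\bm p$, $z=0$ and $\chi=\eps\min(1,r_0^2/r^2)$. Equation \eqref{log} implies $\int_0^{r_0}f^2dr/r\to0$. The terms quadratic in $\chi$ in Eq.~\eqref{Qm} therefore give $[2+o(1)]\eps^2$, and the cross term gives $-[4+o(1)]\eps^2$. With Eq.~\eqref{p},
\begin{equation}\label{neg}
Q_2=\frac{3\sigma}{2R}-\eps^2+o(\eps^2)<0 .
\end{equation}

\emph{A mode with $Q_2\le0$.} We use the finite-dimensional approximation behind Pontryagin's theorem on indefinite forms \cite{Pontryagin1944}, keeping the vortex fixed. Restrict all four profiles to continuous piecewise linear functions of mesh $2^{-n}$ supported in $[2^{-n},2^n]$. On this space $\mathcal J$ is nondegenerate, so $Q_2(\Phi,\cdot)=\mathcal J(T_n\Phi,\cdot)$ defines a $Q_2$-symmetric matrix $T_n$. Suppose every eigenvector of $T_n$ had $Q_2>0$. Passing repeatedly to $Q_2$-orthogonal complements, which are invariant, we would find that $Q_2$ is positive definite on the space. For large $n$ this contradicts Eq.~\eqref{neg}. Hence there are eigenvectors $\Phi_n$ of unit $X$ norm, with eigenvalues $\omega_n$ and $Q_2(\Phi_n)\le0$.

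By Eqs.~\eqref{F} and \eqref{K}, $Q_2$ is the square of an equivalent norm on $X_2$ plus a weakly continuous form. Here we use that the part of $\av{uv/r^2}$ from $r>\ell$ is at most $C\|\Phi\|_X^2/\ell$. A weak limit $\Phi$ of a subsequence is therefore nonzero and has $Q_2(\Phi)\le0$. Testing against a fixed piecewise linear profile on which $\mathcal J(\Phi,\cdot)\ne0$ shows that $\omega_n$ converges to some $\omega$. Then $(\Phi,\omega)$ solves Eq.~\eqref{BdG}.

It remains to show that $\omega$ is not real, since then $\Phi$ or $\bar\Phi$ is a growing mode. Suppose that $\omega$ is real. Taking the real or imaginary part, we may assume that $\Phi$ is real and nonzero, with $Q_2(\Phi)\le0$.

\emph{The mode has a sizable phase at the interface.} Lemma 2 gives
\[
\cN+\sup z^2\le C\eps\lambda\chi_0\le C\eps|\lambda|\sqrt{\cN}
\]
for every real element of $X_2$ with $Q_2\le0$. Together with the remark after the lemma, this shows that $Q_2$ is positive definite on the hyperplane $\lambda=0$. It follows that $\omega\ne0$. Otherwise $\Phi$ would lie in the kernel of $Q_2$, and together with the vector in Eq.~\eqref{neg} it would span a plane on which $Q_2\le0$. That plane would meet the hyperplane in a line.

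Normalizing $\lambda=1$, and using $\cN\ge2\eps^2$, we obtain
\begin{equation}\label{size}
\|\bm y\|_{H^1}^2+I+\sup z^2\le C\eps^2,\qquad\chi_0\ge c\eps .
\end{equation}
The equation $L_av=\Omega u$ reads
\begin{equation}\label{phase}
-\frac1r(rf^2\chi')'+\frac{4f^2\chi}{r^2}=\Omega fu .
\end{equation}
Multiply it by $\zeta r$ and integrate. The left side is $O(\sqrt I)=O(\eps)$. On the right, Eq.~\eqref{size} gives $\av{\zeta fu}=[1+o(1)]R/2$ and $q\av{\zeta fu/r^2}=O(\eps)$. Consequently
\begin{equation}\label{slow}
|\omega|\le C\eps/R,\qquad|\Omega|\le C\eps/R\quad\text{for }r\ge R/2 .
\end{equation}

\emph{A real mode of finite energy carries no sound.} The vector $\bm x=\sqrt r\,\Phi$ solves $\bm x''=[\mathsf A+O(r^{-2})]\bm x$ at infinity, where
\[
\mathsf A=\begin{pmatrix}2&\omega\\\omega&0\end{pmatrix}\oplus\frac1\kappa\begin{pmatrix}\gamma-\mu&\nu\omega\\\nu\omega&\gamma-\mu\end{pmatrix}.
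\]
This matrix is symmetric and invertible, and the correction is integrable. By Levinson's theorem \cite{Eastham}, there is a basis of solutions with $(\bm x,\bm x')=e^{\pm\sqrt\Lambda\,r}[(\bm e,\pm\sqrt\Lambda\,\bm e)+o(1)]$, where $\bm e$ runs over an eigenbasis and $\mathsf A\bm e=\Lambda\bm e$.

Three eigenvalues exceed a fixed positive constant. The fourth, $1-\sqrt{1+\omega^2}$, is negative and describes sound. Its eigenvector has a nonzero $u$ component, so $u\in L^2(r\,dr)$ excludes the two oscillating solutions. The condition $\Phi\in X_2$ excludes the growing ones. Hence $\Phi$ and $\Phi'$ are $O(e^{-2kr})$ for some fixed small $k>0$.

\emph{The contradiction.} Let $r_1=r_0+L$, let $Y=(u^2+\kappa w^2+\kappa z^2)^{1/2}$, and write $[H]=\sup_{r\ge r_1}e^{k(r-r_1)}|H(r)|$. Both $[Y]$ and $[\chi]$ are finite. By Lemma 1 and Eq.~\eqref{slow}, the equations for $(u,w,z)$ have a uniformly positive potential matrix on $r\ge r_1$, with source $(\Omega v,0,0)$. Equation \eqref{kato}, with the barrier $e^{-k(r-r_1)}$, gives
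\[
[Y]\le Y(r_1)+C(\eps/R)[\chi].
\]
Integrating Eq.~\eqref{phase} twice from infinity gives
\[
[\chi]\le CR^{-2}[\chi]+C(\eps/R)[Y].
\]
By Eq.~\eqref{size}, $Y(r_1)\le C$. The two inequalities therefore imply $|\chi(r_1)|\le C\eps/R$. Equations \eqref{chi2} and \eqref{size} then give $|\chi_0|\le C\eps/\sqrt R$, which contradicts $\chi_0\ge c\eps$. Hence $\omega$ is not real, and part (ii) is proved. \hfill$\square$

\end{document}
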